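# Bipolarons without a coupling threshold and an exact sign rule for two distinguishable Bose polarons in one dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We treat two impurities in a one-dimensional Bose gas with contact interactions, without approximating the many-body problem. We prove that two impurities with equal masses and equal couplings to a repulsive gas are always bound: their bipolaron energy stays below a strictly negative constant in the thermodynamic limit. This holds for every density, every finite boson repulsion, every finite impurity mass and every nonzero impurity coupling of either sign. Binding survives a small imbalance and a small direct repulsion, and all larger impurity clusters are bound as well.

For the harmonically trapped mixture, a mapping to an Ising ferromagnet shows that the induced correlation has the sign of the product of the two couplings, at any coupling strength, when the bath is ideal or attractive. The rule extends to weak bath repulsion. An explicit example shows that strong bath repulsion can reverse it.

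## 1 Introduction

An impurity deforms the quantum gas around it, and a second impurity responds to the deformation. In a one-dimensional Bose gas this induced interaction has been calculated at weak coupling and at large separation [1–4]. It can bind two polarons into a bipolaron.

Theel, Mistakidis and Schmelcher [5] examined two distinguishable impurities $B$ and $C$ in a trapped bath $A$, numerically and mainly for 15 bosons. They found bunching when the couplings $g_{AB}$ and $g_{AC}$ have the same sign, and antibunching otherwise. From the shape of the pair density, they placed the formation of a bipolaron near $g_{AB}=g_{AC}\approx-1.5$. Later numerical work covers dynamics, induced three-body forces and other few-body mixtures [6–8].

The closest results on binding in a homogeneous gas are those of Will, Astrakharchik and Fleischhauer [9]. They obtained bipolarons for both signs of the coupling from a mean-field Born–Oppenheimer theory, valid for heavy impurities in a weakly interacting gas, and checked it by quantum Monte Carlo. Lattice numerics [10] and effective models for a Fermi bath [11] also indicate that one dimension has no binding threshold. Ref. [11] includes an exact solution, which requires a direct impurity interaction equal to the impurity–bath one. Rigorous derivations of mediated interactions concern scaling limits of Fermi baths [12,13]. We know of no proof of binding for mobile impurities in an interacting Bose gas at general parameters.

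Our main result, Theorem 2, supplies this proof with no small parameter. The difficulty is uniformity in the size $L$ of the system. A bipolaron energy of order $-1/L$ would not indicate binding, and the gapless bath prevents a direct perturbative argument. We also turn the sign rule of Ref. [5] into a theorem for any particle number, under stated conditions, and show that it cannot hold unconditionally (Theorem 1).

Several ideas come from other settings. The positivity argument for the sign rule is that of the first Griffiths inequality [14]; see Ref. [15] for operator versions. In probabilistic language, binding is intermittency of a parabolic Anderson model [16]. Balancing a localization cost $\ell^{-2}$ against a gain $\ell^{-1}$ is the one-dimensional form of Pekar's polaron argument. Detecting a path through a quadratic statistic of its environment is inspired by Lacoin's treatment of directed polymers [17]. The new steps are to build such a statistic from time reversal, and to bound it through the contact cusp of the exact single-polaron state.

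Section 2 defines the model, and Section 3 treats induced correlations in the trap. Section 4 proves bipolaron formation, which Section 5 extends to unequal impurities and larger clusters. Section 6 concludes. Appendices A–C prove the single-polaron estimates.

## 2 Two impurities in a one-dimensional Bose gas

We set $\hbar=m_A=1$. The $N$ bosons have coordinates $X=(x_1,\dots,x_N)$, and

$$
H_0=\sum_i\Big(-\tfrac12\partial_i^2+\tfrac12\omega_A^2x_i^2\Big)+g_{AA}\sum_{i<j}\delta(x_i-x_j),
$$

$$
H=H_0+\sum_{\sigma=B,C}\Big(-\frac{\partial_{y_\sigma}^2}{2m_\sigma}+\tfrac12m_\sigma\omega_\sigma^2y_\sigma^2+g_{A\sigma}\sum_i\delta(x_i-y_\sigma)\Big)+g_{BC}\,\delta(y_B-y_C). \tag{1}
$$

Except in Section 5, $g_{BC}=0$. In the *trap*, $\omega_A=1$ and $\omega_B,\omega_C>0$. On the *ring*, all frequencies vanish, the length is $L=N/n$, and $|x|$ denotes distance along the ring.

The Hamiltonians are defined as quadratic forms, with no exchange symmetry imposed. Their ground states are unique and strictly positive, and hence Bose symmetric. Dividing out a Jastrow factor that carries the contact cusps leaves an elliptic equation with locally bounded coefficients. Ground states are therefore locally Lipschitz. For the same reason, a nonnegative supersolution on a connected open set is either zero or strictly positive [18].

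## 3 Induced correlations in the trap

Ref. [5] integrates the connected impurity pair density over $y_B,y_C<0$. By parity, this quantity is

$$
\mathcal C_{BC}=\tfrac14\langle \operatorname{sgn}y_B\,\operatorname{sgn}y_C\rangle .
$$

The ground state is simple and isolated, so it is real analytic in the couplings, in the form norm [19]. Also, $\mathcal C_{BC}$ vanishes when either impurity decouples. Hence

$$
\mathcal C_{BC}=g_{AB}\,g_{AC}\;\kappa(g_{AA},g_{AB},g_{AC})
$$

with $\kappa$ real analytic. The sign rule is the statement $\kappa>0$.

**Theorem 1.**

(a) *For any $N$, masses and frequencies, $\kappa>0$ for all $g_{AB},g_{AC}$ whenever $g_{AA}\le0$. On any bounded set of $(g_{AB},g_{AC})$, this remains true for $g_{AA}<g_*$, with some $g_*>0$.*

(b) *If $m_B=m_C$ and $\omega_B=\omega_C$, then for any $N$ and $g_{AA}$, $\kappa>0$ near $g_{AB}=g_{AC}=0$.*

(c) *For $N=2$ there are masses, frequencies and a finite $g_{AA}>0$ such that $\kappa<0$ near $g_{AB}=g_{AC}=0$.*

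### 3.1 Mapping to an Ising ferromagnet

To prove (a), first let $g_{AB}g_{AC}\ne0$. Introduce the spins

$$
t_i=\operatorname{sgn}x_i,\qquad t_\sigma=-\operatorname{sgn}(g_{A\sigma})\operatorname{sgn}y_\sigma .
$$

For a set $I$ of particles, let $t_I$ be the product of their spins. Every wave function has a unique expansion $\Phi=\sum_It_I\Phi_I$, in which $\Phi_I$ depends only on the absolute values of the coordinates. Let $\mathcal K$ be the closed cone on which all $\Phi_I\ge0$.

The imaginary-time propagator of an oscillator acts on even and odd functions as the Neumann and Dirichlet propagators of the half-line. Both have positive kernels, so it preserves $\mathcal K$.

Next replace $\delta$ by a narrow Gaussian $\tilde\delta$. For a pair with coordinates $q,q'$ and coupling $g$,

$$
e^{-\tau g\tilde\delta(q-q')}=A_++A_-\operatorname{sgn}q\operatorname{sgn}q',\qquad
A_\pm=\tfrac12\Big[e^{-\tau g\tilde\delta(|q|-|q'|)}\pm e^{-\tau g\tilde\delta(|q|+|q'|)}\Big].
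$$

Here $A_+>0$, and $A_-$ has the sign of $-g$. Since $g_{AA}\le0$, every pair factor equals $A_++|A_-|\,tt'$ and preserves $\mathcal K$.

The Trotter formula and the limit $\tilde\delta\to\delta$ show that $e^{-\tau H}$ preserves $\mathcal K$. Apply it to a positive function that is even in each coordinate, and let $\tau\to\infty$. The ground state $\Psi$ therefore lies in $\mathcal K$.

Put $u_\sigma=\Psi_{\{1,\sigma\}}/|g_{A\sigma}|\ge0$, and let $\triangle$ denote symmetric difference. With integrals over the positive orthant,

$$
\kappa=\frac{2^N}{|g_{AB}g_{AC}|}\sum_I\int\Psi_I\Psi_{I\triangle\{B,C\}}\ \ge\ 2^N\int u_Bu_C . \tag{2}
$$

For strict positivity, use $\delta(q-q')=\frac12\delta(|q|-|q'|)(1+\operatorname{sgn}q\operatorname{sgn}q')$. In the open orthant the Schrödinger equation becomes

$$
(H'-E)\Psi_I=\tfrac12\sum_{e}|g_e|\,\delta_e\,\Psi_{I\triangle e}.
$$

Here $e$ runs over interacting pairs, $\delta_e$ is the contact term of the pair, and $H'$ is $H$ with all couplings halved. In particular,

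$$
(H'-E)u_\sigma\ge\tfrac12\delta(x_1-y_\sigma)\Psi_\emptyset . \tag{3}
$$

The function $-g_{A\sigma}u_\sigma$ is the coefficient of $\operatorname{sgn}x_1\operatorname{sgn}y_\sigma$ in $\Psi$. It is analytic in the couplings and vanishes at $g_{A\sigma}=0$. Thus $u_\sigma$, the inequality in (2), and (3) all extend continuously to vanishing couplings.

Since $\Psi_\emptyset>0$, Eq. (3) makes $u_\sigma$ a nonzero nonnegative supersolution. Hence $u_\sigma>0$ and $\kappa>0$. Continuity and compactness give the extension to $g_{AA}<g_*$. ∎

### 3.2 Repulsive baths and reversal of the sign rule

Let $\phi_\sigma$ be the oscillator ground state of impurity $\sigma$, and $h_\sigma$ its Hamiltonian minus the zero-point energy. Let $\Psi_0$ and $E_0$ be the bath ground state and its energy. The term of order $g_{AB}g_{AC}$ in imaginary-time perturbation theory gives

$$
4\kappa(g_{AA},0,0)=\iint_{\mathbb R^2} dt\,dt'\,\big\langle F_B(t)\Psi_0\big|e^{-|t-t'|(H_0-E_0)}\big|F_C(t')\Psi_0\big\rangle, \tag{4}
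$$

$$
F_\sigma(t)=\sum_i\phi_\sigma(x_i)\,\big[e^{-|t|h_\sigma}(\phi_\sigma\operatorname{sgn})\big](x_i).
$$

Disconnected terms vanish by parity.

In case (b), $F_B=F_C$, and $F_B(t)\Psi_0$ is nonzero and orthogonal to $\Psi_0$. For each excitation energy $\Omega>0$, the kernel $e^{-\Omega|t-t'|}$ has a strictly positive Fourier transform. So (4) is positive.

For (c), fix the lengths $l_\sigma=(m_\sigma\omega_\sigma)^{-1/2}$ and let $\omega_\sigma\to\infty$. After rescaling the times, dominated convergence gives

$$
4\omega_B\omega_C\,\kappa\ \longrightarrow\ \mathcal J=\int\Psi_0^2\sum_{i,j}f_B(x_i)f_C(x_j).
$$

Here $f_\sigma(x)=f(x/l_\sigma)/l_\sigma$ and $f=2\pi^{-1/2}e^{-x^2}\zeta$. The odd function $\zeta$ solves $-\frac12\zeta''+x\zeta'=\operatorname{sgn}x$, with

$$
\zeta'(x)=2e^{x^2}\int_{|x|}^\infty e^{-u^2}du .
$$

Thus $xf(x)\ge0$, $f'(0)>0$, and $|f(x)|$ is bounded by a multiple of $|x|e^{-x^2}$.

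Separation of the center of mass gives $\sum_jx_j\Psi_0=-\sum_j\partial_j\Psi_0$. With $n_A$ the bath density, it follows that

$$
\lim_{l_C\to\infty}l_C^2\mathcal J=-\tfrac12f'(0)\int f_B\,n_A'\,dx .
$$

Two impenetrable bosons have $n_A=\pi^{-1/2}(1+2x^2)e^{-x^2}$, so $n_A''(0)>0$. For small $l_B$,

$$
\int f_Bn_A'\,dx=l_B\,n_A''(0)\int xf\,dx+o(l_B)>0 .
$$

Fix such an $l_B$, and then a large $l_C$, so that $\mathcal J<0$. The state $\Psi_0$ converges in $L^2$ to the impenetrable one as $g_{AA}\to\infty$. Hence $\mathcal J<0$ for a large finite $g_{AA}$. Taking $\omega_B,\omega_C$ large proves (c). ∎

Physically, the wide impurity displaces the bath rigidly, while the narrow one probes its central density gradient. A density dip at the center reverses the force on the narrow impurity.

## 4 Bipolaron formation

From now on we work on the ring. Let $H_k$ describe the bath with $k$ mutually noninteracting impurities, each of mass $M$ and coupling $g$. Its ground-state energy is $E_k$. As in Ref. [5], the bipolaron energy is

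$$
E_{\rm bip}=E_2-2E_1+E_0 .
$$

**Theorem 2.** *Let $n,g_{AA},M\in(0,\infty)$ and $g\in\mathbb R\setminus\{0\}$. There are $\Delta>0$ and $N_0$, depending only on these parameters, such that*

$$
E_{\rm bip}\le-\Delta\qquad\text{for all }N\ge N_0,\quad L=N/n .
$$

The condition $g_{AA}>0$ cannot be dropped. For $g_{AA}=0$ and $g>0$, we have $E_0=0$ and $E_2\ge0$. The trial state $\prod_i|\sin(\pi(x_i-y)/L)|$ gives $E_1=O(1/L)$, so no binding energy survives the limit.

Below, $c$ and $K$ denote positive constants that may change from line to line. They are independent of $N\ge N_0$ and of the length $\ell$ introduced in Section 4.2.

### 4.1 The dressing cloud of one impurity

Let $\Psi(y,X)$ be the normalized ground state of $H_1$. Write $\langle F\rangle=\int F\Psi^2$ and

$$
r_i=x_i-y,\qquad V=g\sum_i\delta(r_i),\qquad \varepsilon=E_1-E_0,\qquad \rho(r)=\sum_i\langle\delta(r_i-r)\rangle .
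$$

We need the logarithmic derivatives

$$
v_i=\partial_i\ln\Psi,\qquad v_i^0=\partial_i\ln\Psi_0,\qquad b_i=v_i-v_i^0,\qquad \beta=\partial_y\ln\Psi .
$$

Set $D_i=\partial_i-v_i^0$, so that $D_i\Psi=b_i\Psi$. For real functions, the ground-state representations based on $\Psi_0$ and on $\Psi$ read

$$
\langle\Phi|H_1-E_0|\Phi'\rangle=\int\Big[\tfrac12D\Phi\cdot D\Phi'+\tfrac1{2M}\partial_y\Phi\,\partial_y\Phi'+V\Phi\Phi'\Big], \tag{5}
$$

$$
\langle F\Psi|H_1-E_1|F\Psi\rangle=\langle\Gamma(F)\rangle,\qquad
\Gamma(F)=\tfrac12\sum_i(\partial_iF)^2+\tfrac1{2M}(\partial_yF)^2 . \tag{6}
$$

The proof uses two properties of $\Psi$, established in Appendices A and C.

**Lemma 1 (local bounds).** *Let $w_i=e^{-|r_i-z|}$ and $S=1+\sum_iw_i$. For each integer $k\ge0$, uniformly in $z$,*

$$
\Big\langle S^k\Big(1+\sum_iw_iv_i^2\Big)\Big\rangle\le K_k .
$$

*Moreover $|\varepsilon|\le K$, and for $z=0$,*

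$$
\Big\langle S^k\Big(\sum_i\delta(r_i)+|b|^2+\beta^2\Big)\Big\rangle\le K_k .
$$

**Lemma 2 (effect of the cusp).** *There are translation-invariant Lipschitz functions $\varphi_i(y,X)$, vanishing for $|r_i|>1$, such that*

$$
\Big|\sum_i\langle\varphi_ib_i\rangle\Big|\ge c,\qquad \sum_i\big\langle\varphi_i^2+\Gamma(\varphi_i)\big\rangle\le K .
$$

### 4.2 Variational approach in path space

We first localize the polaron over a length $\ell\ge1$. With a bar denoting the average over the ring, put

$$
\xi(x)=e^{-|x|/\ell},\qquad \chi=\xi^2\big/\big(\overline{\xi^4}\big)^{1/2},\qquad \psi=\chi(y)\Psi .
$$

The state $\Psi$ is translation invariant. For translation-invariant $F$ we therefore have

$$
\int u(y)F\,\Psi^2=\bar u\,\langle F\rangle . \tag{7}
$$

Thus $\psi$ is normalized, and (6) gives

$$
\langle\psi|H_1|\psi\rangle=E_1+\frac{2}{M\ell^2}. \tag{8}
$$

Consider three stationary path measures on the time interval $[0,T]$:

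- $P$ is the bath diffusion $dX=v^0dt+dW$, with invariant density $\Psi_0^2$.
- $\mathcal W$ is Brownian motion of the impurity, with generator $\partial_y^2/2M$.
- $Q$ is the joint diffusion with the same noise strengths and invariant density $\psi^2$. Its drifts are $v_i^0+b_i$ for the bosons and $M^{-1}\partial_y\ln\psi$ for the impurity.

All three are reversible, and their drifts are bounded at fixed $N$. Let $Q_A$ be the law of the bath path alone under $Q$. Its relative entropy rate with respect to the unperturbed bath is

$$
\mathfrak h=\liminf_{T\to\infty}T^{-1}\operatorname{Ent}(Q_A|P).
$$

We claim that

$$
E_{\rm bip}\le\frac{4}{M\ell^2}-\mathfrak h . \tag{9}
$$

For a bath path $X$, define $Z[X]=\mathbb E_{\mathcal W}\exp(-\int_0^TV\,dt)$, where contact terms are understood as local times. The Feynman–Kac formula identifies $\mathbb E_PZ^k$ with the expectation of $e^{-T(H_k-E_0)}$ in the positive state $L^{-k/2}\Psi_0$. Hence

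$$
\lim_{T\to\infty}T^{-1}\ln\mathbb E_PZ^k=E_0-E_k . \tag{10}
$$

Two applications of Jensen's inequality give

$$
\ln Z[X]\ge-\mathbb E_Q\Big[\int_0^TV\,dt\,\Big|\,X\Big]-\operatorname{Ent}\big(Q(\cdot|X)\,\big|\,\mathcal W\big),
$$

$$
\ln\mathbb E_PZ^2\ge2\,\mathbb E_Q\ln Z-\operatorname{Ent}(Q_A|P).
$$

By the chain rule, the mean conditional entropy equals $\operatorname{Ent}(Q|P\otimes\mathcal W)-\operatorname{Ent}(Q_A|P)$. Therefore

$$
\ln\mathbb E_PZ^2\ge-2\Big[\mathbb E_Q\int_0^TV\,dt+\operatorname{Ent}(Q|P\otimes\mathcal W)\Big]+\operatorname{Ent}(Q_A|P).
$$

Girsanov's formula and (5) show that the bracket equals $T(\langle\psi|H_1|\psi\rangle-E_0)$, plus a $T$-independent term from the initial distribution. Equations (8) and (10) now give (9).

The meaning of (9) is that two separate polarons each pay for deforming the bath, whereas two polarons sharing one deformation pay only once.

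### 4.3 Memory induced in the bath

It remains to show that $\mathfrak h\ge c/\ell$. The impurity gives nearby bosons an extra drift $b_i$, which correlates their past and future displacements. We detect this correlation from the bath path alone.

For $t\ge1$, let $\hat X(s)=X(t-s)$ be the reversed path, and define the Itô integral in $s$

$$
Y_i(t)=\int_0^1\xi(\hat x_i)\,\big[d\hat x_i-v_i^0(\hat X)\,ds\big].
$$

By Itô's formula,

$$
Y_i(t)=\int_{x_i(t)}^{x_i(t-1)}\xi(x)\,dx-\int_{t-1}^t\big[\tfrac12\xi'(x_i)+\xi(x_i)v_i^0\big]ds ,
$$

with the path lifted to the real line. So $Y_i(t)$ is continuous in $t$ and depends only on the bath path up to time $t$.

Let $(\cdot,\cdot)$ be the scalar product with weight $\psi^2$. Let $-\mathcal L$ be the generator of $Q$, so that $(f,\mathcal Lf)=\int\psi^2\,\Gamma(f)$. Put $a_i=\xi(x_i)b_i$.

Under $Q$ the reversed process has the same law as the forward one. Hence $Y_i(t)$ equals $\int_0^1a_i(t-s)\,ds$ plus a stochastic integral in reversed time. That integral has mean zero given the configuration at time $t$, and variance $\int\psi^2\xi(x_i)^2$. It follows that

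$$
\mathcal S:=\sum_i\mathbb E_Q[a_i(t)Y_i(t)]=\sum_i\int_0^1(a_i,e^{-s\mathcal L}a_i)\,ds, \tag{11}
$$

$$
\sum_i\mathbb E_QY_i(t)^2\le2\langle|b|^2\rangle+2\sup_y\int\xi(y+r)^2\rho(r)\,dr\le K\ell . \tag{12}
$$

The last step uses Lemma 1, which bounds the integral of $\rho$ over every unit interval.

For real $\theta$, consider the bath observable

$$
\mathcal F=\theta\sum_i\int_1^T\xi(x_i)Y_i\,(dx_i-v_i^0dt)-\frac{\theta^2}2\sum_i\int_1^T\xi(x_i)^2Y_i^2\,dt .
$$

Under $P$, $e^{\mathcal F}$ is the value of an exponential supermartingale, so $\mathbb E_Pe^{\mathcal F}\le1$. The entropy inequality then gives

$$
\operatorname{Ent}(Q_A|P)\ge\mathbb E_Q\mathcal F\ge(T-1)\big(\theta\mathcal S-\tfrac12\theta^2K\ell\big).
$$

Optimizing over $\theta$ yields

$$
\mathfrak h\ge\frac{\mathcal S^2}{2K\ell}. \tag{13}
$$

To bound $\mathcal S$, use $\int_0^1e^{-sx}ds\ge(1+x)^{-1}$ for $x\ge0$ in (11). For any test functions $f_i$, the Cauchy–Schwarz inequality gives

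$$
\mathcal S\ge\frac{\big[\sum_i(a_i,f_i)\big]^2}{\sum_i\int\psi^2\,[f_i^2+\Gamma(f_i)]}.
$$

Choose $f_i=\varphi_i/\xi(x_i)$. By (7) and Lemma 2, the numerator is at least $c^2$. Since $\ell\ge1$ and $|r_i|\le1$ on the support of $\varphi_i$,

$$
f_i^2+\Gamma(f_i)\le2e^2\,\xi(y)^{-2}\big[\varphi_i^2+\Gamma(\varphi_i)\big].
$$

Also $\overline{\chi^2\xi^{-2}}=2/(1+e^{-L/\ell})\le2$. So (7) and Lemma 2 bound the denominator by $K$. Hence $\mathcal S\ge c$, uniformly in $N$ and $\ell$.

Combining (9) and (13), we obtain

$$
E_{\rm bip}\le\frac4{M\ell^2}-\frac c\ell\qquad\text{for every }\ell\ge1 .
$$

The choice $\ell=\max\{1,8/(Mc)\}$ proves Theorem 2 with $\Delta=c/(2\ell)$. ∎

## 5 Unequal impurities and larger bound states

For general parameters, $E_{\rm bip}=E-E_1^B-E_1^C+E_0$. Here $E$ is the ground-state energy of (1), and $E_1^\sigma$ is that of the bath with impurity $\sigma$ alone.

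**Corollary.** *Under the assumptions of Theorem 2, the following hold for all large $N$.*

(a) *$E_{\rm bip}\le-\Delta/2$ for all $p=(g_{AB},g_{AC},g_{BC},m_B^{-1},m_C^{-1})$ in an $N$-independent neighborhood of $p_0=(g,g,0,M^{-1},M^{-1})$.*

(b) *Every cluster is bound against every break-up: $E_{j+k}+E_0\le E_j+E_k-\Delta$ for all $j,k\ge1$.*

*Proof.* (a) The function $E-E_0$ is concave in $p$, being an infimum of affine functions. Take a small cube centered at $p_0$. The trial state $\Psi_0$ gives

$$
E-E_0\le n(g_{AB}+g_{AC})+g_{BC}/L .
$$

For a lower bound, write

$$
H=\tfrac12\sum_\sigma H_1(m_\sigma,2g_{A\sigma})+\Big[-\sum_\sigma\frac{\partial_{y_\sigma}^2}{4m_\sigma}+g_{BC}\,\delta(y_B-y_C)\Big].
$$

The bracket is bounded below uniformly in $L\ge1$. Lemma 1 then gives $E-E_0\ge-K$ at the vertices of the cube, and concavity extends this to the whole cube.

Uniformly bounded concave functions are uniformly Lipschitz on a smaller cube. The same applies to $E_1^\sigma-E_0$, so (a) follows from Theorem 2.

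(b) By (10) and Hölder's inequality, $E_0-E_k$ is convex in $k$, as is standard for moment Lyapunov exponents. So $d_k=E_k-E_{k+1}$ is nondecreasing, and

$$
E_j+E_k-E_0-E_{j+k}=\sum_{i=0}^{k-1}(d_{j+i}-d_i)\ge d_1-d_0=-E_{\rm bip}\ge\Delta .\qquad∎
$$

## 6 Conclusions and perspectives

In the homogeneous interacting gas, the threshold for bipolaron binding is exactly $g=0$, for attraction and repulsion alike. The value $g\approx-1.5$ of Ref. [5] describes the shape of a trapped pair density, and no corresponding binding threshold exists in the thermodynamic limit. The induced attraction also overcomes a small direct repulsion and binds clusters of every size. In the trap, the crossover from bunching to antibunching occurs exactly at $g_{AB}g_{AC}=0$ in the regimes of Theorem 1(a,b), while Theorem 1(c) shows that some restriction is necessary.

Three questions remain open:

- Our constant $\Delta$ is not optimized and is not an estimate of the actual binding energy.
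- We establish binding by the energy criterion and do not bound the size of the pair.
- For the parameters $N=15$, $g_{AA}=0.2$ of Ref. [5], we prove the sign rule only for sufficiently weak impurity couplings.

## Appendix A: Local bounds on the dressing cloud

We prove Lemma 1. Note that $\sum_i(\partial_iS)^2\le S$ and $|\partial_yS|\le S$.

**Removing a boson.** This step follows the idea of the Schrödinger inequalities of Ref. [20]. Write $H_1=H_1^{(i)}+T_i$, where $H_1^{(i)}$ omits boson $i$ and

$$
T_i=-\tfrac12\partial_i^2+g_{AA}\sum_{j\ne i}\delta(x_i-x_j)+g\,\delta(r_i).
$$

Adding a boson in the constant orbital costs at most $g_{AA}n+|g|/L$. Hence $H_1^{(i)}\ge E_1-K$.

The function $F_i=(w_iS^k)^{1/2}$ obeys $\Gamma(F_i)\le K_kF_i^2$. So (6) gives

$$
\langle F_i\Psi|T_i|F_i\Psi\rangle\le K_k\langle F_i^2\rangle .
$$

The one-dimensional Sobolev inequality gives $(|g|+1)\delta(r_i)\le-\frac14\partial_i^2+K$. Using this and summing over $i$,

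$$
\sum_i\Big\langle w_iS^k\Big[v_i^2+\sum_{j\ne i}\delta(x_i-x_j)+\delta(r_i)\Big]\Big\rangle\le K_k\langle S^{k+1}\rangle . \tag{14}
$$

**Moments of the local particle number.** For $p$ particles in an interval of length $d$ with free (Neumann) ends,

$$
\int\Big[\sum_i(\partial_i\Phi)^2+\sum_{i\ne j}\delta(x_i-x_j)\Phi^2\Big]\ge e_*\,(p-1)\min(d^{-1},d^{-2})\int\Phi^2, \tag{15}
$$

with a universal $e_*>0$. For $p=2$ this follows by scaling from the positive ground-state energy on the unit interval. For general $p$, keep only $\lfloor p/2\rfloor$ disjoint pairs.

At fixed $y$, divide the ring into equal cells of length $d\le1$. Apply (15) to $\Phi=S^{k/2}\Psi$ in each cell, weighted by the minimum of $e^{-|r-z|}$ on that cell. Each weight is within a factor $e$ of every $w_i$ in its cell, and the weights sum to at most $2/d$. Together with (14), this gives

$$
\frac{e_*}{d}\Big[e^{-1}\langle S^{k+1}\rangle-(1+2/d)\langle S^k\rangle\Big]\le K_k\langle S^{k+1}\rangle ,
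$$

where $K_k$ does not depend on $d$. Choosing $d$ small yields $\langle S^{k+1}\rangle\le K_k'\langle S^k\rangle$. Induction from $\langle S^0\rangle=1$ bounds all moments. Equation (14) then gives the first bound of the lemma and, for $z=0$, the bound on the contact term.

**Derivatives.** Equation (5) and the trial state $\Psi_0$ give

$$
g\rho(0)\le\varepsilon\le gn, \tag{16}
$$

so $|\varepsilon|\le K$. For $z=0$ and $F=S^{k/2}$, Eqs. (5) and (6) give

$$
\tfrac12\|D(F\Psi)\|^2+\tfrac1{2M}\|\partial_y(F\Psi)\|^2=\big\langle(\varepsilon-V)F^2+\Gamma(F)\big\rangle\le K_k .
$$

Now $D_i(F\Psi)=(Fb_i+\partial_iF)\Psi$ and $\partial_y(F\Psi)=(F\beta+\partial_yF)\Psi$, while $\Gamma(F)\le K_kF^2$. This bounds $\langle S^k(|b|^2+\beta^2)\rangle$. ∎

## Appendix B: The impurity stays in contact with the gas

Fix a smooth $\eta\ge0$ with support in $[-1,1]$ and unit integral. Smooth the ground state in the impurity coordinate:

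$$
\tilde\Psi(y,X)=\int\eta(t)\Psi(y+t,X)\,dt .
$$

**Lemma 3.** $\displaystyle\ \mathcal O:=\sum_i\int\tilde\Psi(x_i,X)\,\Psi(x_i,X)\,dX\ge c.$

*Proof.* Let $N_R$ count the bosons with $|r_i|\le R$. We first find a fixed $R$ with $\langle N_R\rangle\ge c$.

For $g<0$, Eq. (16) gives $\rho(0)\ge n$. Cauchy–Schwarz gives

$$
|(\sqrt\rho)'(r)|^2\le\sum_i\langle\delta(r_i-r)v_i^2\rangle .
$$

By Lemma 1, $\sqrt{\rho(r)}\ge\sqrt n-K\sqrt{|r|}$ for $|r|\le1$. Hence $R=1$ works.

For $g>0$, let $\mu$ be the increase of $E_1$ when one boson is added at fixed $L$. Evaluate $T_1$ in the ground state with $N+1$ bosons. Bose symmetry then gives

$$
\mu\ge\frac{E_0(N+1)}{N+1}\ge c .
$$

The second inequality follows from (15), with cells of length between $2/n$ and $4/n$.

On the other hand, we may add the boson in the orbital $\sqrt{2/R}\,\sin(\pi r/R)$, supported on $0\le r\le R$ relative to the impurity. By (6),

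$$
\mu\le\Big(1+\frac1M\Big)\frac{\pi^2}{2R^2}+\frac{2g_{AA}}R\langle N_R\rangle .
$$

A large fixed $R$ gives $\langle N_R\rangle\ge c$.

Lemma 1 also gives $\langle N_R^2\rangle\le K$. In the distribution $\Psi^2$, the event $N_R\ge1$ therefore has probability at least $\langle N_R\rangle^2/\langle N_R^2\rangle\ge2p_*$, with $p_*>0$ independent of $N$.

Next, translating only the impurity leaves every term of the energy unchanged except $V$. Apply (6) to $F=\Psi(y-t,X)/\Psi(y,X)$ and shift the integration variable. This gives

$$
\big\langle[\beta(y+t,X)-\beta(y,X)]^2\big\rangle\le2Mg\,[\rho(t)-\rho(0)] .
$$

By Lemma 1, the quantity $U=\int_{|t|\le R+1}\beta(y+t,X)^2dt$ then satisfies $\langle U\rangle\le K$. By Markov's inequality, the event $\{N_R\ge1,\ U\le K/p_*\}$ has probability at least $p_*$.

On this event, $\Psi(y+t,X)\ge\vartheta\,\Psi(y,X)$ for $|t|\le R+1$, where $\vartheta=\exp[-\sqrt{(R+1)K/p_*}\,]$. Consequently,

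$$
\sum_i\mathbf 1_{|r_i|\le R}\,\tilde\Psi(x_i,X)\Psi(x_i,X)\ge\vartheta^2\,\Psi(y,X)^2
$$

there. Integrating over $y$ and $X$ yields $2R\,\mathcal O\ge\vartheta^2p_*$. ∎

## Appendix C: The contact cusp

We prove Lemma 2. Choose a smooth $h$ with $0\le h\le1$, $h(0)=1$ and support in $[-\alpha,\alpha]$. The width $\alpha\le1$ is fixed below. Define

$$
G=\sum_ih(r_i),\qquad \varphi_i=\frac{h'(r_i)\tilde\Psi}{\Psi},\qquad
\mathcal A=\sum_i\langle\varphi_ib_i\rangle=\sum_i\int h'(r_i)\,\tilde\Psi\,D_i\Psi .
$$

**An identity for $\mathcal A$.** Test the Schrödinger equation against $G\tilde\Psi$. By (5),

$$
0=\tfrac12\mathcal A-\tfrac1{2M}\sum_i\int h'(r_i)\tilde\Psi\,\partial_y\Psi+\int G\Lambda+\int VG\tilde\Psi\Psi, \tag{17}
$$

where

$$
\Lambda=\tfrac12D\tilde\Psi\cdot D\Psi+\tfrac1{2M}\partial_y\tilde\Psi\,\partial_y\Psi-\varepsilon\tilde\Psi\Psi .
$$

Let $\Theta_i=(\partial_i+\partial_y+v_i^0)\tilde\Psi$. The operator $\partial_i+\partial_y$ annihilates $h'(r_i)$, and $h'(r_i)=-\partial_yh(r_i)$. Two integrations by parts therefore give

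$$
\int h'(r_i)\tilde\Psi\,(D_i+\partial_y)\Psi=-\int h'(r_i)\Theta_i\Psi=-\int h(r_i)\,\partial_y(\Theta_i\Psi).
$$

Inserting this into (17), we find

$$
\tfrac12\Big(1+\frac1M\Big)\mathcal A=-\int VG\tilde\Psi\Psi-\mathcal R,\qquad
\mathcal R=\sum_i\int h(r_i)\Big[\Lambda+\tfrac1{2M}\partial_y(\Theta_i\Psi)\Big]. \tag{18}
$$

Since $G\ge1$ at every contact, $|\int VG\tilde\Psi\Psi|\ge|g|\,\mathcal O$ for every $\alpha$.

**The remainder.** Define

$$
\nu_i(X)^2=\int_{|y-x_i|\le2}\big(1+\beta^2+|b|^2+v_i^2\big)\Psi^2\,dy .
$$

Lemma 1 gives $\sum_i\int\nu_i^2\,dX\le K$.

Because $v^0$ does not depend on $y$, the function $D\tilde\Psi$ is the smoothing of $b\Psi$. Likewise, $\Theta_i$ is the smoothing of $(2v_i-b_i+\beta)\Psi$. A derivative in $y$ can be moved onto $\eta$. For $|r_i|\le1$, Cauchy–Schwarz therefore gives

$$
|\tilde\Psi|+|\partial_y\tilde\Psi|+|D\tilde\Psi|+|\Theta_i|+|\partial_y\Theta_i|\le K\nu_i . \tag{19}
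$$

Each term in the bracket of $\mathcal R$ is a product of one of these factors with $\Psi$, $\partial_y\Psi$ or $D\Psi$. For the latter,

$$
\int h(r_i)\big(\Psi+|\partial_y\Psi|+|D\Psi|\big)\,dy\le K\sqrt\alpha\,\nu_i .
$$

Thus $|\mathcal R|\le K\sqrt\alpha$, with $K$ independent of $\alpha$. By Lemma 3, we can fix $\alpha$ independently of $N$ so that $|\mathcal R|\le|g|\,\mathcal O/2$. Equation (18) then gives $|\mathcal A|\ge c$.

**Energy of the test functions.** Put $\Phi_i=h'(r_i)\tilde\Psi$, with $h$ now fixed. By (5) and (6),

$$
\big\langle\varphi_i^2+\Gamma(\varphi_i)\big\rangle=\int\Big[\tfrac12|D\Phi_i|^2+\tfrac1{2M}(\partial_y\Phi_i)^2+(1-\varepsilon+V)\Phi_i^2\Big].
$$

By (19), this is at most $K\int\nu_i^2\,n_i\,dX$, where $n_i\ge1$ counts the bosons within distance 1 of $x_i$. For $z=0$ and $|r_i|\le2$, we have $n_i\le e^3S$. Summing over $i$ and applying Lemma 1,

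$$
\sum_i\big\langle\varphi_i^2+\Gamma(\varphi_i)\big\rangle\le K\Big\langle S^2(1+\beta^2+|b|^2)+S\sum_iw_iv_i^2\Big\rangle\le K .\qquad∎
$$
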